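\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Jc}{\mathcal J}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ww}{\mathfrak w}
\newcommand{\bu}{\bullet}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
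\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}
\title{Test ideals, multiplier ideals and covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any representation of a connected reductive group $G$ in characteristic 0, and let $S=K[V]$. We prove that the multiplier ideals of every homogeneous $G$-invariant ideal of $S$ can be computed in the algebra of covariants $S^U$: forming multiplier ideals commutes with taking $U$-invariants, up to a colon by one covariant that depends only on $V$. The same formula describes the test ideals in large characteristic, uniformly in the exponent. We prove this first, by means of the Steinberg module.

When the integral closures of the powers of the ideal are sums of isotypic components, we deduce a closed polyhedral formula, and the equality of test and multiplier ideals for all exponents at once. No assumption on the representation is needed. Finally, we show that this equality holds in large characteristic for every invariant ideal if and only if $V$ is multiplicity free.
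\end{abstract}
\maketitle

\section{Introduction}

The singularities of an ideal $I$ in a polynomial ring of characteristic 0 are measured by its \emph{multiplier ideals} $\Jc(\lambda\bu I)$, $\lambda\in\RR_{>0}$. Their definition involves a log resolution, and they are rarely known. Henriques and Varbaro \cite{HV} computed them for all the invariant ideals on the spaces of generic, symmetric and skew-symmetric matrices. In these three cases the invariant ideals are classified and standard monomial theory is available. Neither tool exists for a general representation, which is the subject of this paper.

Let $V$ be a representation of a connected reductive group $G$. We assume that $G$ contains the homotheties; for homogeneous ideals this costs nothing. Let $U$ be a maximal unipotent subgroup, $S=K[V]$, and let $R=S^U$ be the \emph{algebra of covariants}. A $G$-invariant ideal of $S$ is determined by its intersection with $R$. Given such an ideal $I$, there is a $d>0$ such that $\bb=(I^d)^U$ satisfies $(I^{dk})^U=\bb^k$ for all $k$. We attach to $V$ an element $\theta\in R$ and a weight $\kappa$, and prove the following.
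\begin{itemize}
\item[(i)] For every $V$, every $I$ and every $\lambda$ (Theorem \ref{thm:mult}),
\[\Jc(\lambda\bu I)^U=\Big(\Jc\big(\tfrac{\lambda}{d}\bu\bb\big):_R\theta\Big).\]
\item[(ii)] Suppose that the integral closures of the powers of $I$ are sums of isotypic components $S_{(\mu)}$. Then there is a polyhedron $\Nc$ such that (Theorem \ref{thm:poly})
\[\Jc(\lambda\bu I)=\bigoplus_{\mu+\kappa\,\in\,\inte(\lambda\Nc)}S_{(\mu)}.\]
This covers all invariant ideals if $V$ is multiplicity free. It also applies when multiplicities are unbounded, for instance to tensors of any order (Example \ref{ex:tensor}).
\end{itemize}

Both statements come from characteristic $p$, where the role of multiplier ideals is played by the \emph{test ideals} $\tau(\lambda\bu I)$. By \cite{HY}, for a fixed $\lambda$ we have $\tau(\lambda\bu I_p)=\Jc(\lambda\bu I)_p$ when $p\gg0$. Equality for all $\lambda$ at a single prime is a much more delicate matter. Musta\c t\u a and Srinivas conjectured that it holds for a dense set of primes, and their conjecture is equivalent to the weak ordinarity conjecture \cite{MS,Mu}. Our results on test ideals are uniform in $\lambda$.
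\begin{itemize}
\item[(iii)] For $p\gg0$, the analogue of (i) determines all the test ideals of $I_p$ simultaneously (Theorem \ref{thm:test}). This includes the primes at which they differ from the multiplier ideals.
\item[(iv)] For the ideals in (ii) and $p\gg0$, we have $\tau(\lambda\bu I_p)=\Jc(\lambda\bu I)_p$ for all $\lambda$. In particular they satisfy the Musta\c t\u a--Srinivas conjecture (Theorem \ref{thm:poly}).
\item[(v)] The conclusion of (iv) holds for all the invariant ideals of $S$ if and only if $V$ is multiplicity free (Theorem \ref{thm:dich}).
\end{itemize}
Thus (v) gives the exact range of the independence of the characteristic observed in \cite{HV}. We do not prove the Musta\c t\u a--Srinivas conjecture for arbitrary invariant ideals; we reduce it to the ideal $\bb$. Moreover, our statements on test ideals require $p\gg0$, while those of \cite{HV} hold for every $p$.

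The closest earlier results are due to:
\begin{itemize}
\item[(a)] Howald \cite{Ho} for monomial ideals, and Henriques and Varbaro \cite{HV} for matrices. Their formulas are instances of (ii). The second one extends work on determinantal ideals by Johnson \cite{Jo} and by Miller, Singh and Varbaro \cite{MSV}.
\item[(b)] Blickle \cite{Bl}, who treated monomial ideals on toric varieties.
\item[(c)] L\H orincz and Yang \cite{LY}, who studied filtrations of $D$-modules along semi-invariant functions, in particular on multiplicity free spaces.
\item[(d)] Hashimoto \cite{Has}, who proved that $S^U$ is strongly $F$-regular when $S$ has a good filtration.
\end{itemize}
Our main tool is a factorization of the Cartier operator along the orbits of $U$. We combine it with the use of the Steinberg module to lift invariants, an idea which goes back to Haboush \cite{Hab} and which Hashimoto applied to $F$-singularities. Once the problem has been moved to $R$, the proof of (ii) and (iv) follows the splitting argument of \cite{HV}.

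Multiplier ideals are treated in Section \ref{sec:mult}, and test ideals in Section \ref{sec:test}. Section \ref{sec:basics} collects what we need from invariant theory and from the theory of $F$-singularities.

\section{Laying out the tools}\label{sec:basics}

Throughout, $K$ is an algebraically closed field of characteristic 0. The group $G$ is connected reductive, $V$ is a $G$-module of dimension $N$, and $S=K[V]=K[x_1,\ldots,x_N]$. We assume that $G$ has a direct factor $\mathbb G_m$ acting by homotheties. Passing to a finite cover, we also assume that its derived group $G'$ is simply connected. We fix a Borel subgroup $B=TU$ and a nonzero proper $G$-invariant ideal $I\subseteq S$, generated by $r$ forms of degree at most $\delta$.

\subsection{Covariants}
The following facts can be found in \cite{Gr,Po}. A $G$-algebra $\Ac$ is finitely generated if and only if $\Ac^U$ is. In that case, $M^U$ is finite over $\Ac^U$ for every finite $G$-equivariant $\Ac$-module $M$. The ring $R=S^U$ is factorial with rational singularities, hence Gorenstein.

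We write $R=\bigoplus_\mu R_\mu$ for the decomposition into $T$-weight spaces. These have finite dimension, and $R_\mu$ generates the isotypic component $S_{(\mu)}$. So $V$ is \emph{multiplicity free} when $\dim R_\mu\le1$ for all $\mu$. Let $\Lambda$ be the group and $\sigma\subseteq\Lambda_\RR$ the cone generated by the weights of $R$. Interiors are always taken in $\Lambda_\RR$. Since the weights of $R$ form a finitely generated monoid, they include all the points of $\Lambda$ in some translate of $\sigma$. We choose a generator $\eta$ of the canonical module of $R$ which is a weight vector, and call $\kappa_R\in\Lambda$ its weight.

The algebra $\bigoplus_k(I^k)^U$ is finitely generated. So we can fix $d>0$ such that
\[(I^{dk})^U=\bb^k\quad\text{for all }k,\qquad\text{where }\bb=(I^d)^U.\]

\subsection{The local structure theorem}
Choose a weight vector $0\neq f\in R$ with weight in $\inte(\sigma)$. The stabilizer of the line $Kf$ is a parabolic subgroup $P=LQ\supseteq B$, with Levi factor $L\supseteq T$ and unipotent radical $Q$. Let $2\rho_P$ be the sum of the roots of $Q$, and $2\rho$ the sum of all positive roots. By the choice of $f$, every weight of $R$ is a character of $P$. It follows that $S^Q=R$, because $S^Q$ is a semisimple $L$-module whose highest weights are characters of $L$.

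Writing $Q$ as a product of root subgroups, we get coordinates $u=(u_\alpha)$ on it, and $du=\bigwedge du_\alpha$ is an invariant form. By the local structure theorem \cite{BLV}, there is a closed $L$-stable subvariety $Z\subseteq V_f$ such that the action map $Q\times Z\to V_f$ is an isomorphism. Restriction identifies $R_f$ with $K[Z]$, and
\begin{equation}\label{eq:local}
S_f=K[u]\otimes R_f,
\end{equation}
where $u_\alpha$ has weight $-\alpha$. Let $dx=dx_1\wedge\cdots\wedge dx_N$, and let $\chi$ be its weight, a character of $G$. We define $\theta$ by
\begin{equation}\label{eq:theta}
dx=\theta\,du\wedge\eta .
\end{equation}

\begin{lemma}
The function $\theta$ belongs to $R$.
\end{lemma}
\begin{proof}
Both $dx$ and $du\wedge\eta$ are $Q$-invariant, so $\theta$ lies in the fraction field of $R$. Up to a scalar, the pullback of $\theta\eta$ to $V$ is the contraction of $dx$ with a basis of $\operatorname{Lie}(Q)$, so it is regular. Let $\pi$ be a prime element of $R$. Since $U$ is connected and has no characters, $\pi$ is prime in $S$. Moreover $\pi S\cap R=\pi R$. Hence $V\to\Spec R$ is smooth at the generic point of $\{\pi=0\}$, and the pullback of $\eta$ does not vanish there. So $\theta$ has no pole along $\pi$.
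\end{proof}

Comparing weights in \eqref{eq:theta}, we obtain
\[\kappa:=\wt(\theta)+\kappa_R=\chi+2\rho_P.\]

For an element $m$ of a rational $Q$-module, in any characteristic, we define elements $m_\ii$ of the same module by
\[u^{-1}\cdot m=\sum_\ii u^\ii m_\ii .\]
The operators $m\mapsto m_\ii$ commute with $Q$-equivariant maps. On a $B$-module they raise weights by $\sum_\alpha i_\alpha\alpha$. For $h\in S$, the expansion of $h$ in \eqref{eq:local} is $\sum_\ii u^\ii\, h_\ii|_Z$.

\subsection{Reduction modulo $p$}
All the above data are defined over a finitely generated subring $A\subseteq K$, which we may enlarge finitely many times. A subscript $p$ denotes base change along a map $A\to\overline{\mathbb F}_p$. A statement holds \emph{for $p\gg0$} if it holds whenever the kernel of this map lies in a suitable dense open subset of $\Spec A$. We keep the names of the groups, and of $f$, $\theta$, $\eta$, after reduction. We may assume that $\dim (R_p)_\mu=\dim R_\mu$ for all $\mu$.

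\begin{lemma}\label{lem:reduction}
For $p\gg0$ we have $(I_p^{dk})^Q=\bb_p^k$ for all $k\ge0$. In particular $S_p^Q=S_p^U=R_p$.
\end{lemma}
\begin{proof}
Put $\Ac=\bigoplus_kI^{dk}$ and $\Bc=\Ac^Q=\bigoplus_k\bb^k$. By \eqref{eq:local} we have $\Ac_f=K[u]\otimes\Bc_f$. Also, $f$ is a nonzerodivisor on $\Ac/\Bc$, because $\Ac$ is a domain. By generic freeness \cite[Lemma 8.1]{HR}, we may assume that the models of
\[\Ac,\quad \Bc,\quad \Ac/\Bc,\quad \Ac/(\Bc+f\Ac),\quad \operatorname{gr}_{I^d}(S)\]
are free over $A$. Then $\Bc_p\subseteq\Ac_p$ are the Rees algebras of $\bb_p$ and $I_p^d$, and the two properties persist. A $Q$-invariant element of $\Ac_p$ lies in $(\Bc_p)_f$ by the first one, hence in $\Bc_p$ by the second one.
\end{proof}

For a dominant character $\nu$ of $P$, let $\nabla(\nu)=H^0(G/P^-,\mathcal L_\nu)$ be the induced module of highest weight $\nu$. Restricting to the big cell, we view its elements as polynomials in $u$, with the highest weight vector equal to $1$. From now on $q=p^e$. We will use four standard facts.
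\begin{itemize}
\item[(G1)] The multiplication maps $\nabla(\nu)\otimes\nabla(\nu')\to\nabla(\nu+\nu')$ are surjective \cite[Chapter 3]{BK}.
\item[(G2)] The variety $G/P^-$ is Frobenius split \cite[Chapter 2]{BK}. Its anticanonical bundle is $\mathcal L_{2\rho_P}$. So $\nabla(2(q-1)\rho_P)$ contains a polynomial in which $\prod_\alpha u_\alpha^{q-1}$ has coefficient $1$.
\item[(G3)] The Steinberg module $\St$ of $G'$, of highest weight $(q-1)\rho$, is simple and projective over the Frobenius kernel $G'_e$ \cite[II.3.18, II.10.2]{Ja}.
\item[(G4)] Given a finite set of weights, for $p\gg0$ every $G'$-module with weights in this set is semisimple \cite[II.5.6, II.6.17]{Ja}.
\end{itemize}

\subsection{Test ideals and the Cartier operator}
The $e$-th iterate of the Cartier operator on top forms sends $h\,dx$ to $C^e(h)\,dx$, and $b\,\eta$ to $\Phi^e(b)\,\eta$. This defines $p^{-e}$-linear maps $C^e$ on $S_p$ and $\Phi^e$ on $R_p$. If $b$ is a weight vector and $\Phi^e(b)\ne0$, then
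\begin{equation}\label{eq:weights}
\wt(b)+\kappa_R=q\big(\wt(\Phi^e(b))+\kappa_R\big).
\end{equation}

We always write $s=\lambda/d$. By \cite[Section 2]{BMS}, the test ideal is the increasing union
\begin{equation}\label{eq:tauS}
\tau(\lambda\bu I_p)=\bigcup_e C^e\big(I_p^{d\lceil sq\rceil}\big).
\end{equation}
It is $G$-invariant, and it is generated in degrees at most $\lambda\delta$ \cite[Proposition 3.2]{BMS}. For $\lambda\ge r$, Skoda's theorem gives $\tau(\lambda\bu I_p)=I_p\cdot\tau((\lambda-1)\bu I_p)$, and likewise for multiplier ideals \cite{BMS,La}. So the exponents $\lambda\le r$ determine everything.

For $p\gg0$ the Gorenstein ring $R_p$ is strongly $F$-regular \cite{Har,MeS}. Therefore, by \cite[Lemma 2.1]{HT}, for any nonzero $c\in R_p$ we have
\begin{equation}\label{eq:tauR}
\tau(s\bu\bb_p)=\sum_{e\ge0}\Phi^e\big(c\,\bb_p^{\lceil sq\rceil}\big).
\end{equation}
The same holds for any nonzero ideal in place of $\bb_p$. Furthermore, if $c$ is a nonzero weight vector, then for all $e\gg0$ there is a weight vector $c_e\in R_p$ such that
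\begin{equation}\label{eq:split}
\Phi^e(c\,c_e)=1,\qquad \wt(c)+\wt(c_e)=(q-1)\kappa_R .
\end{equation}
Taking $c=f$, we see that $\kappa_R\in\inte(\sigma)$, and so $\kappa\in\inte(\sigma)$.

Finally, consider a fixed ideal of $S$ or of $R$ and a \emph{fixed} exponent. Then the multiplier ideal reduces to the test ideal for $p\gg0$ \cite[Theorem 6.8]{HY}.

\section{Test ideals and covariants}\label{sec:test}

In this section $p\gg0$. Let $\one=(1,\ldots,1)$. For an element $m$ of a $Q$-module we abbreviate
\[m_*=m_{(q-1)\one}.\]
This operator raises weights by $2(q-1)\rho_P$. The next lemma is the link between the two Cartier operators.

\begin{lemma}\label{lem:product}
For every $h\in S_p$,
\[\theta\,C^e(h)=\sum_{\jj}u^{\jj}\,\Phi^e\big(\theta\,h_{q\jj+(q-1)\one}|_Z\big).\]
\end{lemma}
\begin{proof}
On $Q\times Z$ we have $h\,dx=\sum_\ii (u^\ii du)\wedge(\theta\, h_\ii|_Z\,\eta)$. The Cartier operator is multiplicative on wedge products. Its $e$-th iterate sends $u^\ii du$ to $u^\jj du$ if $\ii=q\jj+(q-1)\one$, and to $0$ if $\ii$ is not of this form.
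\end{proof}

We first lift from $R_p$ to $S_p$.

\begin{prop}\label{prop:up}
For $p\gg0$, the following holds for all $\lambda$ and all $g\in R_p$: if $\theta g\in\tau(s\bu\bb_p)$, then $g\in\tau(\lambda\bu I_p)$.
\end{prop}
\begin{proof}
In characteristic 0, fix finitely many weight vectors generating the algebra $R$, and finitely many generating the ideal $\bb$. For each of them, say $b_i$ of weight $\mu_i$, there is a $G$-map $\nabla(\mu_i)\to S$ sending $1$ to $b_i$. Its image lies in $I^d$ if $b_i\in\bb$. We take $p$ so large that these finitely many maps reduce modulo $p$.

We may assume that $g\neq0$ has a weight $\mu$. By \eqref{eq:tauR} with $c=\theta$, the element $\theta g$ is a linear combination of terms $\Phi^e(\theta b)$. Here $b=b_{i_1}\cdots b_{i_n}$ is a product of generators, at least $\lceil sq\rceil$ of which come from $\bb$. By \eqref{eq:weights} we can take $b$ of weight
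\[\nu=q\mu+(q-1)\kappa=\big(q\mu+(q-1)\chi\big)+2(q-1)\rho_P .\]
By \eqref{eq:tauS}, it is enough to find for each such term an $h\in I_p^{d\lceil sq\rceil}$ with $\theta\,C^e(h)=\Phi^e(\theta b)$.

The weight $q\mu+(q-1)\chi$ is dominant. Multiplying its highest weight vector by the polynomial of (G2), we get $v\in\nabla(\nu)$ in which $u^{(q-1)\one}$ has coefficient $1$. After taking a weight component, $v$ has weight $\nu-2(q-1)\rho_P$. Then $v_*$ has weight $\nu$, so it is constant, and evaluation at the identity of $Q$ gives $v_*=1$.

Let $W=\nabla(\mu_{i_1})\otimes\cdots\otimes\nabla(\mu_{i_n})$. By (G1), $v$ lifts to a vector $w\in W$ of the same weight. The highest weight of $W$ is $\nu$, and its weight space is spanned by $1\otimes\cdots\otimes1$. Therefore
\[w_*=1\otimes\cdots\otimes1,\qquad w_{q\jj+(q-1)\one}=0\quad\text{for }\jj\ne0 .\]
Let $h$ be the image of $w$ under the product map $W\to I_p^{d\lceil sq\rceil}$. Then $h_*=b$, and $h_{q\jj+(q-1)\one}=0$ for $\jj\neq0$. Lemma \ref{lem:product} gives $\theta\,C^e(h)=\Phi^e(\theta b)$.
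\end{proof}

For the converse, suppose that $g=C^e(h)$ is a covariant. Lemma \ref{lem:product} gives $\theta g=\Phi^e(\theta h_*|_Z)$. For an arbitrary $h$, however, $h_*|_Z$ has poles along $f$ and need not lie in a power of $\bb_p$. The Steinberg module lets us choose $h$ so that $h_*$ is itself a covariant.

\begin{prop}\label{prop:down}
Fix $D>0$. For $p\gg0$, the following holds for all $k$ and all $e\geq 1$: if $g\in R_p$ has degree at most $D$ and $g\in C^e(I_p^{dk})$, then $\theta g\in\Phi^e(\theta\,\bb_p^k)$.
\end{prop}
\begin{proof}
We may assume that $g$ is a form of degree $n\le D$. Let $M$ be the component of $I_p^{dk}$ of degree $q(n+N)-N$. The map
\[\psi:M\longrightarrow S_p,\qquad \psi(h)=C^e(h)^q\]
is linear, and it is $G'$-equivariant because $G'$ preserves $dx$. Its image $M'$ contains $g^q$. Since $M'$ consists of $q$-th powers, $G'_e$ acts trivially on it. By (G3), $\psi$ induces a surjection of $G'$-modules
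\[H:=\Hom_{G'_e}(\St,\St\otimes M)\longrightarrow\Hom_{G'_e}(\St,\St\otimes M')=\mathrm{id}\otimes M'.\]

The module $H$ is the $e$-th Frobenius twist of a $G'$-module. The weights of the latter are among those of $\St^*\otimes\St\otimes M$, divided by $q$. A weight of $\St$ lies in the convex hull of the Weyl group orbit of $(q-1)\rho$. A weight of $M$ is a sum of at most $q(D+N)$ weights of $V^*$. After division by $q$, we thus obtain weights in a finite set which is independent of $p$, $e$ and $k$. By (G4), $H$ is semisimple for $p\gg0$.

Consequently the $U$-invariant vector $\mathrm{id}\otimes g^q$ lifts to a $U$-invariant vector $\Gamma\in H$. Let $y\in\St$ be a lowest weight vector, and let $y^*\in\St^*$ be the $U$-invariant linear form with $y^*(y)=1$. The map
\[\gamma=(y^*\otimes\mathrm{id})\circ\Gamma:\St\longrightarrow M\]
is $U$-equivariant. The element $h=\gamma(y)$ satisfies $\psi(h)=g^q$, that is, $C^e(h)=g$.

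We claim that $y_*$ is $Q$-invariant. Let $z$ be the sum of the coroots of the roots of $Q$. It is positive on the roots of $Q$ and zero on those of $L$; in particular $\langle\rho_P,z\rangle=\langle\rho,z\rangle$. The vector $y_*$ has weight $(q-1)(2\rho_P-\rho)$, on which $z$ takes the value $(q-1)\langle\rho,z\rangle$. This is the largest value of $z$ on the weights of $\St$. So $(y_*)_\ii=0$ for $\ii\ne0$, which proves the claim.

Hence $h_*=\gamma(y_*)$ is a $Q$-invariant element of $I_p^{dk}$. By Lemma \ref{lem:reduction} it belongs to $\bb_p^k$. Setting $u=0$ in Lemma \ref{lem:product}, we get $\theta g=\Phi^e(\theta h_*)$.
\end{proof}

\begin{thm}\label{thm:test}
Fix $D\ge r\delta$. For $p\gg0$, the following statements hold.
\begin{itemize}
\item[(i)] For every $\lambda\in\RR_{>0}$, the ideals
\[\tau(\lambda\bu I_p)^U\qquad\text{and}\qquad\Big(\tau\big(\tfrac{\lambda}{d}\bu\bb_p\big):_{R_p}\theta\Big)\]
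agree in all degrees up to $D$.
\item[(ii)] For every $\lambda\le r$, the ideal $\tau(\lambda\bu I_p)$ is the smallest $G$-invariant ideal containing this colon ideal. The remaining test ideals are obtained from these by Skoda's theorem.
\end{itemize}
In particular, the $F$-pure threshold is
\[\fpt(I_p)=\sup\big\{\lambda:\theta\in\tau\big(\tfrac{\lambda}{d}\bu\bb_p\big)\big\}.\]
\end{thm}
\begin{proof}
Part (i) follows from Propositions \ref{prop:up} and \ref{prop:down}, together with \eqref{eq:tauS} and \eqref{eq:tauR}. If $\lambda\le r$, then $\tau(\lambda\bu I_p)$ is generated in degrees at most $D$. In these degrees it is a semisimple $G'$-module by (G4), so it is generated by its $U$-invariants. Since it contains the whole colon ideal by Proposition \ref{prop:up}, we get (ii). The last formula is (i) in degree $0$.
\end{proof}

\section{Multiplier ideals in an arbitrary representation}\label{sec:mult}

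We now return to characteristic 0.

\begin{thm}\label{thm:mult}
For every $\lambda\in\RR_{>0}$,
\[\Jc(\lambda\bu I)^U=\Big(\Jc\big(\tfrac{\lambda}{d}\bu\bb\big):_R\theta\Big).\]
Equivalently, $\Jc(\lambda\bu I)$ is the $G$-module generated by the covariants $g$ with $\theta g\in\Jc(\frac\lambda d\bu\bb)$. In particular,
\[\lct(I)=\sup\big\{\lambda:\theta\in\Jc\big(\tfrac{\lambda}{d}\bu\bb\big)\big\}.\]
\end{thm}
\begin{proof}
Fix $\lambda$ and $g\in R$. By generic freeness, a given element belongs to a given ideal if and only if it does so modulo $p\gg0$. So, by \cite[Theorem 6.8]{HY}, we have $g\in\Jc(\lambda\bu I)$ if and only if $g\in\tau(\lambda\bu I_p)$ for $p\gg0$. Likewise, $\theta g\in\Jc(s\bu\bb)$ if and only if $\theta g\in\tau(s\bu\bb_p)$ for $p\gg0$. Now apply Theorem \ref{thm:test} with $D\ge\deg g$.
\end{proof}

\begin{corollary}\label{cor:transfer}
For $p\gg0$, if $\tau(s\bu\bb_p)=\Jc(s\bu\bb)_p$ for all $s$, then $\tau(\lambda\bu I_p)=\Jc(\lambda\bu I)_p$ for all $\lambda$.
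\end{corollary}
\begin{proof}
By Skoda's theorem we may assume $\lambda\le r$. Only finitely many multiplier ideals are then involved. So Theorem \ref{thm:mult} shows that, for $p\gg0$ and all such $\lambda$, the ideal $\Jc(\lambda\bu I)_p$ is the smallest $G$-invariant ideal containing $(\Jc(s\bu\bb)_p:\theta)$. We conclude by Theorem \ref{thm:test} (ii).
\end{proof}

For the following class of ideals, the right-hand side of Theorem \ref{thm:mult} can be computed without knowing generators or relations for $R$.

\begin{definition}
The ideal $I$ is \emph{isotypic} if, for all sufficiently divisible $k$, the integral closure $\overline{I^k}$ is a sum of isotypic components $S_{(\mu)}$. Its \emph{polyhedron} is
\[\Nc=\tfrac1d\operatorname{conv}\{\mu:\bb\cap R_\mu\ne0\}\subseteq\sigma .\]
\end{definition}

The polyhedron $\Nc$ is rational, has recession cone $\sigma$, and does not depend on $d$.

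\begin{thm}\label{thm:poly}
If $I$ is isotypic, then
\[\Jc(\lambda\bu I)=\bigoplus_{\mu+\kappa\,\in\,\inte(\lambda\Nc)}S_{(\mu)}\qquad\forall\ \lambda\in\RR_{>0}.\]
For $p\gg0$ we have $\tau(\lambda\bu I_p)=\Jc(\lambda\bu I)_p$ for all $\lambda$. In particular,
\[\fpt(I_p)=\lct(I)=\max\{\lambda:\kappa\in\lambda\Nc\}.\]
\end{thm}
\begin{proof}
We may assume that every $\overline{I^{dk}}$ is a sum of isotypic components. Consider
\[\Bc'=R\oplus\bigoplus_{k\ge1}\ \bigoplus_{\nu\in kd\Nc}R_\nu\ \supseteq\ \Bc=\bigoplus_{k\geq 0}\bb^k.\]
By Gordan's lemma, $\Bc'$ is generated by finitely many monomials in the generators of $R$, and this is true over $A$ as well. Let $b\in R_\nu$ with $\nu\in kd\Nc$. For some $j>0$, the weight $j\nu$ occurs in $\bb^{jk}$. Since $I$ is isotypic, $b^j\in\overline{I^{djk}}$. The algebra $\bigoplus_k(\overline{I^{dk}})^U$ is finite over $\Bc$, so $\Bc'$ is finite over $\Bc$ too. This finiteness spreads out. Hence there is a constant $k_0$ such that, for $p\gg0$ and all $k\geq 1$,
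\begin{equation}\label{eq:contain}
(R_p)_\nu\subseteq\bb_p^k\qquad\text{whenever }\nu\in(k+k_0)d\Nc .
\end{equation}

We claim that, for these $p$ and all $\lambda$,
\begin{equation}\label{eq:polyR}
\tau(s\bu\bb_p)=\bigoplus_{\nu+\kappa_R\,\in\,\inte(\lambda\Nc)}(R_p)_\nu .
\end{equation}
The weights of $\bb_p^{\lceil sq\rceil}$ lie in $q\lambda\Nc$, and $\kappa_R\in\inte(\sigma)$. So the inclusion $\subseteq$ follows from \eqref{eq:weights} and \eqref{eq:tauR}. Conversely, let $b\in(R_p)_\nu$ with $\nu+\kappa_R\in\inte(\lambda\Nc)$. Take $c_e$ as in \eqref{eq:split} with $c=1$, so that $b=\Phi^e(b^qc_e)$. The weight of $b^qc_e$ is $q(\nu+\kappa_R)-\kappa_R$, which lies in $(\lceil sq\rceil+k_0)d\Nc$ for $e\gg0$. By \eqref{eq:contain} we get $b^qc_e\in\bb_p^{\lceil sq\rceil}$, and the claim follows.

By \cite[Theorem 6.8]{HY}, applied to each $s$ separately, $\Jc(s\bu\bb)$ is given by the same set of weights as in \eqref{eq:polyR}. Since $\wt(\theta)+\kappa_R=\kappa$, Theorem \ref{thm:mult} yields the formula for $\Jc(\lambda\bu I)$. Corollary \ref{cor:transfer} yields the statement on test ideals. The value of the threshold follows because $\kappa\in\inte(\sigma)$.
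\end{proof}

\begin{example}\label{ex:matrix}
If $V$ is multiplicity free, every invariant ideal is isotypic. Take $S=\Sym(K^m\otimes K^n)$ with $m\le n$, acted on by $\GL_m\times\GL_n$. The weights of $R$ are the partitions $\mu$ with at most $m$ parts, and
\[\kappa=(n+m-1,\ n+m-3,\ \ldots,\ n-m+1).\]
Let $I_t$ be the ideal of $t$-minors, and put $\gamma_t(\mu)=\mu_t+\mu_{t+1}+\cdots$. The symbolic power $I_t^{(a)}$ is the sum of the $S_{(\mu)}$ with $\gamma_t(\mu)\ge a$ \cite{DEP}. Since
\[\gamma_t(\kappa)=(m-t+1)(n-t+1)=\height(I_t),\]
Theorem \ref{thm:poly} gives back the formula of \cite{HV}.
\end{example}

\begin{example}\label{ex:tensor}
Let $S=\Sym(K^{n_1}\otimes\cdots\otimes K^{n_l})$, acted on by $\prod_j\GL_{n_j}$. The multiplicities $\dim R_\mu$ are now Kronecker coefficients. Let $I_{j,t}$ run over the nonzero ideals of $t$-minors of the flattenings of the generic tensor, the $j$-th flattening having size $n_j\times\prod_{i\ne j}n_i$. Given natural numbers $a_{j,t}$, not all zero, put
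\[I(k)=\bigcap_{j,t}I_{j,t}^{(ka_{j,t})}.\]
This ideal is integrally closed. It is the sum of the $S_{(\mu)}$ such that the $j$-th partition of $\mu$ satisfies $\gamma_t\ge ka_{j,t}$ for all $j$ and $t$. By Gordan's lemma $\bigoplus_kI(k)^U$ is finitely generated, hence so is $\bigoplus_kI(k)$. After multiplying all the $a_{j,t}$ by a suitable integer, the ideal $I=I(1)$ therefore satisfies $I^k=I(k)$ for all $k$, and it is isotypic.

The $\GL_{n_j}$-component of $\kappa=\chi+2\rho_P$ is the same as for the $j$-th flattening regarded as a generic matrix. So Theorem \ref{thm:poly} and Example \ref{ex:matrix} give
\[\Jc(\lambda\bu I)=\bigcap_{j,t}I_{j,t}^{(\lfloor\lambda a_{j,t}\rfloor+1-\height(I_{j,t}))}\qquad\forall\ \lambda\in\RR_{>0}.\]
In the terminology of \cite{HV}, the ideal $I$ has floating multiplier ideals. For $p\gg0$, their reductions are all of its test ideals.
\end{example}

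Our last result says that, as soon as a multiplicity exceeds one, some invariant ideal has test ideals which depend on the characteristic.

\begin{thm}\label{thm:dich}
The following are equivalent:
\begin{itemize}
\item[(i)] $V$ is multiplicity free.
\item[(ii)] For every $G$-invariant ideal $I\subseteq S$ and $p\gg0$ (depending on $I$), the equality $\tau(\lambda\bu I_p)=\Jc(\lambda\bu I)_p$ holds for all $\lambda$.
\end{itemize}
More precisely, if $V$ is not multiplicity free, there are an invariant ideal $I$ and an integer $m$ such that, for $p\gg0$ with $p\equiv-1\pmod m$, the equality fails for some $\lambda$.
\end{thm}
\begin{proof}
Theorem \ref{thm:poly} shows that (i) implies (ii). The points of $\Spec A$ of residue characteristic $p\equiv-1\pmod m$ are dense, by Dirichlet's theorem. So it remains to prove the last assertion.

Choose a weight $\varphi\in\inte(\sigma)$ of $R$ such that $\bigoplus_kR_{k\varphi}$ is generated by $R_\varphi$. By assumption, there are linearly independent $g_1,g_2\in R$ of the same weight $\beta$. For every $k$, the $k+1$ products $g_1^ig_2^{k-i}$ are independent, and $n\varphi-\kappa-k\beta$ is a weight of $R$ for $n\gg0$. So we can fix $n\geq 1$ with
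\begin{equation}\label{eq:dim}
\dim R_{n\varphi-\kappa}>\dim R_{\varphi-\kappa_R}.
\end{equation}
Put $m=n+1$ and $\lambda_0=n/m$. Let $F$ be a general element of $R_{m\varphi}$, and let $I$ be the ideal generated by the $G$-orbit of $F$.

\smallskip
\emph{Step 1: $R_{n\varphi-\kappa}\subseteq\Jc(\lambda\bu I)$ for all $\lambda<\lambda_0$.}
Let $\ww\subseteq R$ be the ideal generated by $R_\varphi$, and choose a nonzero $c\in R$ of weight $j\varphi-\kappa_R$ for some $j$. Work modulo $p\gg0$, and take $c_e$ as in \eqref{eq:split}. Every $b$ of weight $n\varphi-\kappa_R$ satisfies
\[b=\Phi^e(c\,b^qc_e),\qquad b^qc_e\in(R_p)_{(qn-j)\varphi}\subseteq\ww_p^{\,qn-j}.\]
Since $m\lambda<n$, taking $e\gg0$ gives $b\in\tau(m\lambda\bu\ww_p)$. By \cite[Theorem 6.8]{HY} we get $R_{n\varphi-\kappa_R}\subseteq\Jc(m\lambda\bu\ww)$.

Now $F$ is a general combination of generators of $\ww^m$, and $\lambda<1$. So Bertini's theorem on a log resolution of $\ww$ gives $\Jc(m\lambda\bu\ww)=\Jc(\lambda\bu FR)$, as in \cite[Proposition 9.2.28]{La}. The latter ideal is contained in $\Jc(s\bu\bb)$, because $F^d\in\bb$. Since $\theta R_{n\varphi-\kappa}\subseteq R_{n\varphi-\kappa_R}$, Theorem \ref{thm:mult} completes this step.

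\smallskip
\emph{Step 2: a bound for the test ideal.}
Choose a cocharacter $\ell$ of $T$ which is negative on the positive roots and nonnegative on the weights of $S$. It exists because $T$ contains the homotheties. The ideal $I$ is generated by $F$ and by weight vectors on whose weights $\ell$ is at least $m\ell(\varphi)+1$. Therefore a vector of weight $\nu$ in $I_p^k$ is a sum of products, each involving at most $i=\ell(\nu)-km\ell(\varphi)$ generators other than $F$. If $i\le k$, such a vector is divisible by $F^{k-i}$.

Let $p\gg0$ with $p\equiv-1\pmod m$, and write $pn=am+1$. Choose $\lambda<\lambda_0$ so that
\[(\lambda_0-\lambda)\big(1+m\ell(\varphi)\big)\le\frac1{mp}.\]
Let $g\in\tau(\lambda\bu I_p)$ be a covariant of weight $n\varphi-\kappa$. By Proposition \ref{prop:down}, for $e\gg0$ we have $\theta g=\Phi^e(b)$, where $b\in R_p\cap I_p^k$, $k=\lceil\lambda q\rceil$, and $b$ has weight $qn\varphi-\kappa_R$. For this weight $i\le qm(\lambda_0-\lambda)\ell(\varphi)$, because $\ell(\kappa_R)\ge0$. Hence
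\[k-i\ \ge\ q\Big(\lambda_0-(\lambda_0-\lambda)\big(1+m\ell(\varphi)\big)\Big)\ \ge\ q\Big(\lambda_0-\frac1{mp}\Big)=\frac{aq}p .\]
So $b=F^{aq/p}b'$. The element $b'$ is $U$-invariant, so it lies in $R_p$, and
\[\theta g=\Phi\big(F^a\,\Phi^{e-1}(b')\big).\]
By \eqref{eq:weights}, $\Phi^{e-1}(b')$ has weight $pn\varphi-\kappa_R-am\varphi=\varphi-\kappa_R$. We have shown that
\[\theta\cdot\big(\tau(\lambda\bu I_p)\cap(R_p)_{n\varphi-\kappa}\big)\subseteq\Phi\big(F^a(R_p)_{\varphi-\kappa_R}\big).\]
By \eqref{eq:dim}, the ideal $\tau(\lambda\bu I_p)$ does not contain $(R_p)_{n\varphi-\kappa}$. By Step 1, the ideal $\Jc(\lambda\bu I)_p$ does.
\end{proof}

\begin{remark}
The smallest instance of this construction is a familiar one. Let $G=\mathbb G_m$ act on $K^2$ by homotheties. Then $R=S$, $\theta=1$ and $\kappa=2$, and we can take $\varphi=1$ and $n=2$. The form $F$ defines three lines through the origin. Their log canonical threshold is $2/3$, while their $F$-pure threshold is smaller for $p\equiv2\pmod 3$.
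\end{remark}

\end{document}
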